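\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\twp}{T_{\mathrm{WP}}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Weil-Petersson metric for arbitrary surfaces]{The Weil-Petersson metric and its geodesics on the Teichm\"uller space of an arbitrary hyperbolic Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma$ be a hyperbolic Riemann surface, with no restriction on its topology or geometry. For $1\le p<\infty$ we show that the $p$-integrable Teichm\"uller space of $\Sigma$ is a contractible complex Banach manifold, modelled on the bounded $L^p$ harmonic Beltrami differentials. For $p=2$ it carries a convergent Weil-Petersson metric, which is K\"ahler and negatively curved. The model is a Hilbert space exactly when $\Sigma$ does not have arbitrarily short closed geodesics. In all cases, any two points are joined by a unique Weil-Petersson geodesic, and the space is CAT(0).
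\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction and statement of results}

In this paper we construct the Weil-Petersson metric on the square integrable Teichm\"uller space of an arbitrary hyperbolic Riemann surface, and prove that the resulting space is geodesically convex.

On a surface $\Sigma$ of infinite conformal type the Weil-Petersson pairing may diverge. One therefore passes to the space $\twp(\Sigma)$ of Teichm\"uller classes which contain a square integrable Beltrami differential, or more generally to its $L^p$ analogue $T^p(\Sigma)$. For the disk this theory goes back to S.~Nag and A.~Verjovsky \cite{NV}, and was developed by G.~Cui \cite{Cui}, H.~Guo \cite{Guo}, and L.~Takhtajan and L.-P.~Teo \cite{TT}. D.~Radnell, E.~Schippers and W.~Staubach \cite{RSS} treated surfaces of genus $g$ with $n$ border curves. They showed that $\twp(\Sigma)$ is locally modelled on the Hilbert space of $L^2$ harmonic Beltrami differentials, and that the metric converges.

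The most general results known to us assume \emph{Lehner's condition}, that the lengths of the closed geodesics of $\Sigma$ are bounded away from zero. Under this condition M.~Yanagishita gave $T^p(\Sigma)$ a complex structure for $p\ge2$ \cite{Y14}, and proved that the metric is K\"ahler and negatively curved \cite{Y17}. K.~Matsuzaki \cite{Mat} studied the Bers embedding in the same setting. For the disk, H.~Wei and Matsuzaki \cite{WM} reached $p\ge1$. A survey can be found in \cite{SS}.

Two difficulties remain. The first is that without Lehner's condition an integrable holomorphic quadratic differential need not be bounded \cite{NS}, and a bounded integrable one need not tend to zero at infinity. The second concerns geodesics. S.~Wolpert \cite{W87} proved that finite-dimensional Teichm\"uller spaces are geodesically convex, using the properness of geodesic length functions. For the disk the metric is complete \cite{Cui}, so that the Cartan-Hadamard theorem applies. In general there is neither local compactness nor completeness, and we know of no convexity theorem even for the bordered surfaces of \cite{RSS}.

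We overcome both. Let $\beta$ be the Bers embedding of the Teichm\"uller space $T(\Sigma)$, and let $H^p(\Sigma)$ be the Banach space of harmonic Beltrami differentials in $L^p\cap L^\infty$.

\begin{theorem}\label{th:main}
Let $\Sigma$ be any hyperbolic Riemann surface.
\begin{enumerate}
\item For $1\le p<\infty$, $\beta$ maps $T^p(\Sigma)$ bijectively onto $\beta(T(\Sigma))\cap H^p(\Sigma)$, which is a contractible open subset of $H^p(\Sigma)$. Changes of base point are biholomorphic, and harmonic Beltrami differentials give holomorphic coordinates at every point.
\item The Weil-Petersson metric on $\twp(\Sigma)=T^2(\Sigma)$ converges, and is a real analytic K\"ahler metric of negative sectional curvature. The model space $H^2(\Sigma)$ is isomorphic to a Hilbert space if and only if Lehner's condition holds.
\item At every point the exponential map is a real analytic diffeomorphism from its domain onto $\twp(\Sigma)$. Any two points are joined by a unique geodesic, this geodesic minimizes length, and the Weil-Petersson distance makes $\twp(\Sigma)$ a CAT(0) space.
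\end{enumerate}
\end{theorem}

We also show that $T^p(\Sigma)$ is a convex subset of $\twp(\Sigma)$ for $1\le p\le2$. The CAT(0) space in (3) is not claimed to be complete, and we do not describe its completion.

Part (1) is proved in Section 2, by truncating the Douady-Earle extension to a set of finite area. Part (2) is proved in Section 3. Although the metric does not lift to the universal cover, as is stressed in \cite{RSS}, it is represented by an operator which does. This lets us import the curvature formula from the disk. Part (3) is proved in Section 4. Its main ingredient is a bound on the velocity of a geodesic in the supremum norm which is uniform over all surfaces. The reason for this bound is that a geodesic which nearly pinches a curve must twist about it by more than its endpoints allow.

\subsection{Function spaces and notation}

Write $\Sigma=\HH/G$, where $\HH$ is the upper half plane and $G$ is a torsion-free Fuchsian group, possibly trivial. The lower half plane is $\HH^*$. Hyperbolic metrics $\rho|dz|$ have curvature $-1$, and $dA$, $dA_\rho$ denote Euclidean and hyperbolic area. Differentials on $\Sigma$ are identified with their lifts, but the norms $\|\cdot\|_p$ and the $L^2$ pairing $\langle\cdot,\cdot\rangle$ are taken over $\Sigma$, with respect to $dA_\rho$. Constants $C$ are absolute unless a dependence is indicated.

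For a function $\phi$ on $\HH^*$ and $z=x+iy\in\HH$, put $\Lambda\phi(z)=-2y^2\phi(\bar z)$. A Beltrami differential is \emph{harmonic} if it equals $\Lambda\phi$ with $\phi$ holomorphic. Let $\Omega(\Sigma)$ be the space of bounded harmonic Beltrami differentials on $\Sigma$, and let
\[ H^p(\Sigma)=\{\mu\in\Omega(\Sigma):\|\mu\|_p<\infty\},\quad\text{with the norm }\|\mu\|_p+\|\mu\|_\infty. \]
A locally bounded map into $H^p(\Sigma)$, or into the bounded operators on it, is holomorphic as soon as its point evaluations are \cite{GE}. We use this criterion without further comment.

Let $w^{\mu,\nu}$ be the quasiconformal map fixing $0,1,\infty$ with dilatation $\mu(z)$ on $\HH$ and $\overline{\nu(\bar z)}$ on $\HH^*$. Put $w^\mu=w^{\mu,0}$ and $f^\mu=w^{\mu,\mu}$. The space $T(\Sigma)$ consists of the classes $[\mu]$ with $\|\mu\|_\infty<1$, where $[\mu]=[\nu]$ if $f^\mu=f^\nu$ on $\mathbb R$. It carries the Teichm\"uller distance $d_T$. We set
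\[ T^p(\Sigma)=\{[\mu]\in T(\Sigma):\|\mu\|_p<\infty\},\qquad \twp(\Sigma)=T^2(\Sigma). \]
For $X=[\mu]$ let $\Sigma_X=\HH/f^\mu G(f^\mu)^{-1}$. Precomposition with $f^\mu$ defines the change of base point $\tau_X:T(\Sigma_X)\to T(\Sigma)$, which is a biholomorphic isometry.

The following facts are classical \cite{Lehto,Nag}. With $\mathcal S$ denoting the Schwarzian derivative, $\beta[\mu]=\Lambda\mathcal S(w^\mu|_{\HH^*})$ maps $T(\Sigma)$ biholomorphically onto a domain in $\Omega(\Sigma)$. By the Ahlfors-Weill theorem, $\beta[\mu]=\mu$ on the open unit ball of $\Omega(\Sigma)$. Thus
\[ \Phi_X(\mu)=\tau_X[\mu],\qquad \mu\in\Omega(\Sigma_X),\quad\|\mu\|_\infty<1, \]
is a chart for $T(\Sigma)$ centred at $X$. The derivative of $\mu\mapsto\beta[\mu]$ at $0$ is
\[ P\mu(z)=\frac{12}{\pi}y^2\iint_\HH\frac{\mu(\zeta)}{(\zeta-\bar z)^4}\,dA. \]
This is the identity on $\Omega(\Sigma)$, is self-adjoint on $L^2(\Sigma)$, and is bounded on every $L^p(\Sigma)$ (see Lemma \ref{le:schur}). We say that $Y$ is $r$-close to $X$ if $d_T(X,Y)\le r$.

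\section{WP-class and $p$-integrable Teichm\"uller spaces}

\subsection{Estimates for the Bers embedding}

We begin with a pointwise estimate. The known estimate of this type, due to Astala and Zinsmeister (see \cite{WM}), involves $|\mu|^2$ and is suited to $p\ge2$. The following one is linear in $|\mu|$.

\begin{lemma}\label{le:pointwise}
Let $g$ be a quasiconformal map of the sphere whose dilatation $\mu$ vanishes near $z\in\mathbb C$, with $\|\mu\|_\infty\le k<1$. Then
\[ \left|\mathcal Sg(z)+\frac6\pi\iint\frac{\mu(\zeta)}{(\zeta-z)^4}\,dA\right|\le\frac{6}{\pi(1-k)}\iint\frac{|\mu(\zeta)|^2}{|\zeta-z|^4}\,dA. \]
In particular, $\displaystyle|\mathcal Sg(z)|\le\frac6{\pi(1-k)}\iint\frac{|\mu(\zeta)|}{|\zeta-z|^4}\,dA$.
\end{lemma}

\begin{proof}
After postcomposition with a M\"obius map, $W(\xi)=g(z+1/\xi)$ has the expansion $\xi+b/\xi+\cdots$ at infinity, and $\mathcal Sg(z)=-6b$. Its dilatation $m$ has compact support. If $\mathsf B$ is the Beurling transform, then $h=\bar\partial W$ satisfies $h=m+m\mathsf Bh$ and $\pi b=\iint h\,dA$. Since $\mathsf B$ is an isometry of $L^2(\mathbb C)$, we have $\|h\|_{L^2}\le\|m\|_{L^2}/(1-k)$. Hence
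\[ \Big|\pi b-\iint m\,dA\Big|\le\frac{1}{1-k}\iint|m|^2\,dA. \]
Substituting $\xi=1/(\zeta-z)$ gives the first claim. The second follows from $|\mu|^2\le k|\mu|$.
\end{proof}

\begin{lemma}\label{le:schur}
Let $D,D^*$ be the complementary components of a quasicircle through $\infty$, and let $G'$ be a M\"obius group acting freely and properly discontinuously on each. For a $G'$-invariant function $h\ge0$ on $D$ put
\[ \mathcal Kh(z)=\rho_{D^*}(z)^{-2}\iint_D\frac{h(\zeta)}{|\zeta-z|^4}\,dA,\qquad z\in D^*. \]
Then $\|\mathcal Kh\|_{L^p(D^*/G')}\le4\pi\|h\|_{L^p(D/G')}$ for $1\le p\le\infty$.
\end{lemma}

\begin{proof}
With respect to hyperbolic area, $\mathcal K$ has the M\"obius invariant kernel
\[ \rho_{D^*}(z)^{-2}\rho_D(\zeta)^{-2}|\zeta-z|^{-4}. \]
Koebe's theorem gives $\rho_{D^*}(z)\ge1/(2\operatorname{dist}(z,D))$, so the integral of the kernel in $\zeta$ is at most $4\pi$. By symmetry, so is its integral in $z$. Summing over $G'$ gives a kernel on the quotients with the same two bounds, and Schur's test applies.
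\end{proof}

The next lemma is a variant of \cite[Chapter 1, Lemma 2.5]{TT}. The term bi-Lipschitz always refers to the hyperbolic metrics.

\begin{lemma}\label{le:bilip}
If $\mu,\nu\in\Omega(\HH)$ have norm at most $1/2$, then $w^{\mu,\nu}$ maps each half plane onto its image by a $C$-bi-Lipschitz diffeomorphism. If $\mu$ and $\nu$ converge pointwise within this set, then $w^{\mu,\nu}$ converges in $C^\infty_{\mathrm{loc}}(\mathbb C\setminus\mathbb R)$.
\end{lemma}

\begin{proof}
By Montel's theorem the set of such $\mu$ is compact in $C^\infty_{\mathrm{loc}}(\HH)$. The convergence statement follows from the continuous dependence of normalized solutions and the interior Schauder estimates. Solutions with smooth dilatation have nonvanishing Jacobian. By compactness, the hyperbolic derivative of $f^\mu$ at $i$ and its inverse are uniformly bounded. M\"obius invariance gives the same bounds at every point. Finally, $w^{\mu,\nu}$ differs by conformal maps from $f^\mu$ on $\HH$ and from $f^\nu$ on $\HH^*$.
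\end{proof}

We require two published results. The first is due to Douady and Earle \cite{DE}. The dilatation $\sigma(X)$ of the barycentric extension is a continuous map from $T(\Sigma)$ to $L^\infty(\Sigma)$ with $[\sigma(X)]=X$, and it commutes with pull-back by M\"obius maps of $\HH$. If $X$ is $r$-close to $0$, then $\|\sigma(X)\|_\infty\le k_r<1$ and $f^{\sigma(X)}$ is bi-Lipschitz with a constant depending only on $r$. If the boundary maps of $X_j$ tend uniformly to the identity, then $\sigma(X_j)\to0$ pointwise.

The second is the equivariant local section of Earle and Nag \cite{EN}; see also \cite[Lemma 3.2]{Mat}. For each $r$ there is a $\delta>0$ with the following property. If $X$ is $r$-close to $0$ and $\psi\in\Omega(\Sigma)$ has $\|\psi\|_\infty<\delta$, then there is a Beltrami differential $\mu$ on $\Sigma_X$ such that
\begin{equation}\label{eq:EN}
\beta(\tau_X[\mu])=\beta(X)+\psi,\qquad|\mu\circ f^{\sigma(X)}|\le|\psi|/\delta.
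\end{equation}

\begin{proposition}\label{pr:compare}
Let $X\in T(\Sigma)$ and $1\le p\le\infty$.
\begin{enumerate}
\item If $\mu$ is a Beltrami differential on $\Sigma_X$ with $\|\mu\|_\infty\le k<1$, then
\[ \|\beta(\tau_X[\mu])-\beta(X)\|_p\le\frac{48}{1-k}\|\mu\|_p. \]
\item For each $r$ there are $\delta_r,C_r>0$ such that, if $X$ is $r$-close to $0$ and $\psi\in\Omega(\Sigma)$ has $\|\psi\|_\infty<\delta_r$, then $\beta(X)+\psi=\beta(\Phi_X(\nu))$ for some $\nu\in\Omega(\Sigma_X)$ with $\|\nu\|_\infty\le1/2$ and $\|\nu\|_p\le C_r\|\psi\|_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $w=w^{\sigma(X)}$. Transplant $\mu$ conformally to $D=w(\HH)$, extend it by zero, and let $g$ solve the Beltrami equation with this coefficient. By the chain rule,
\begin{equation}\label{eq:chain}
\beta(\tau_X[\mu])-\beta(X)=\Lambda\big[(\mathcal Sg\circ w)\,w'^2\big].
\end{equation}
Lemmas \ref{le:pointwise} and \ref{le:schur} now give (1). For (2), take $\mu$ as in \eqref{eq:EN}. Since $f^{\sigma(X)}$ is bi-Lipschitz, $\|\mu\|_p\le C_r\|\psi\|_p$ for all $p$. Let $\nu=\beta[\mu]\in\Omega(\Sigma_X)$, and estimate $\nu$ by applying (1) at the base point of $T(\Sigma_X)$. If $\delta_r$ is small then $\|\nu\|_\infty\le1/2$, and so $[\nu]=[\mu]$.
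\end{proof}

\subsection{Truncation and the complex structure}

Fix $1\le p<\infty$, and let
\[ \mathcal B^p=\beta(T(\Sigma))\cap H^p(\Sigma). \]
This is an open subset of $H^p(\Sigma)$. By Proposition \ref{pr:compare}(1), $\mu\mapsto\beta[\mu]$ is a holomorphic map from $\{\mu\in L^p\cap L^\infty:\|\mu\|_\infty<1\}$ into $\mathcal B^p$.

The following lemma is our substitute for decay at infinity. The compactness argument is that of Earle, Markovi\'c and \v Sari\'c \cite{EMS}.

\begin{lemma}\label{le:area}
Let $r,\delta>0$. If $X$ is $r$-close to $0$, then the subset $\{|\sigma(X)|>\delta\}$ of $\Sigma$ has hyperbolic area at most $C(r,\delta,p)\|\beta(X)\|_p^p$.
\end{lemma}

\begin{proof}
Let $m_X(z)$ be the integral of $|\beta(X)|^p\,dA_\rho$ over the hyperbolic disk in $\HH$ with centre $z$ and radius one. We claim that there is an $\eta>0$, depending only on $r,\delta,p$, such that $m_X(z)<\eta$ implies $|\sigma(X)(z)|\le\delta$.

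Otherwise, M\"obius invariance gives points $[\mu_j]\in T(\HH)$, with $\|\mu_j\|_\infty\le k_r$, for which $m_{[\mu_j]}(i)\to0$ and $|\sigma([\mu_j])(i)|>\delta$. Along a subsequence $w^{\mu_j}\to w$ and $f^{\mu_j}\to f$ uniformly on the sphere. The Schwarzian of $w|_{\HH^*}$ vanishes on a disk, so $w$ is the identity on $\overline{\HH^*}$. Then $w\circ f^{-1}$ is a conformal self-map of $\HH$ fixing $0,1,\infty$, so $f$ is the identity on $\mathbb R$. Hence $\sigma([\mu_j])(i)\to0$, a contradiction.

The function $m_X$ descends to $\Sigma$. By unfolding, its integral over $\Sigma$ is $\|\beta(X)\|_p^p$ times the area of a disk of radius one. Chebyshev's inequality completes the proof.
\end{proof}

\begin{theorem}\label{th:contractible}
$\mathcal B^p$ is contractible.
\end{theorem}

\begin{proof}
An open subset of a Banach space is contractible if it is weakly contractible \cite{Palais}. It therefore suffices to contract each compact set $E\subset\mathcal B^p$ within $\mathcal B^p$. Choose $r$ so that $X$ is $r$-close to $0$ whenever $\beta(X)\in E$. For such $X$ put
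\[ \mu_X=\sigma(X)\max\{0,\,1-\delta/|\sigma(X)|\}. \]
This depends continuously on $X$ in $L^\infty$. By Lemma \ref{le:area} it vanishes off a set of uniformly bounded area, so it is also continuous in $L^p$. Thus $\beta[t\mu_X]$, $0\le t\le1$, is a homotopy in $\mathcal B^p$ from a constant to $\beta[\mu_X]$.

Since $\|\mu_X-\sigma(X)\|_\infty\le\delta$, we have $[\mu_X]=\tau_X[\nu]$ with $\|\nu\|_\infty\le\delta/(1-k_r^2)$. For small $\delta$, Proposition \ref{pr:compare}(1) gives $\|\beta[\mu_X]-\beta(X)\|_\infty<\delta_r$. By Proposition \ref{pr:compare}(2) the segment from $\beta[\mu_X]$ to $\beta(X)$ lies in $\mathcal B^p$. These segments complete the homotopy.
\end{proof}

\begin{theorem}\label{th:manifold}
We have $\beta(T^p(\Sigma))=\mathcal B^p$. With the resulting complex structure, $\tau_X$ is a biholomorphism from $T^p(\Sigma_X)$ onto $T^p(\Sigma)$ for every $X\in T^p(\Sigma)$. In particular, $\Phi_X$ is a chart on $\{\mu\in H^p(\Sigma_X):\|\mu\|_\infty<1\}$.
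\end{theorem}

\begin{proof}
We have seen that $\beta(T^p(\Sigma))\subset\mathcal B^p$. Let $\beta(X)\in\mathcal B^p$, and join it to $0$ by a path in $\mathcal B^p$. As in \cite{TT,WM} we subdivide the path. Proposition \ref{pr:compare}(2) gives points $0=X_0,\dots,X_n=X$ with $X_{j+1}=\Phi_{X_j}(\nu_j)$, where $\nu_j\in H^p(\Sigma_{X_j})$ and $\|\nu_j\|_\infty\le1/2$. Dilatations satisfy
\[ |\mu(g\circ f)|\le|\mu(g)|\circ f+|\mu(f)|,\qquad|\mu(f^{-1})|\circ f=|\mu(f)|. \]
By Lemma \ref{le:bilip}, $X$ is therefore represented by a bi-Lipschitz map $f^{\nu_{n-1}}\circ\dots\circ f^{\nu_0}$ with dilatation in $L^p$. So $X\in T^p(\Sigma)$. Using this representative and its inverse, we see that $\tau_X$ maps $T^p(\Sigma_X)$ bijectively onto $T^p(\Sigma)$.

The map $\beta\circ\Phi_X$ is biholomorphic for the supremum norms. By Proposition \ref{pr:compare}, it and its inverse are bounded in the $H^p$ norms near $0$ and $\beta(X)$ respectively. Hence $\Phi_X$ is a biholomorphism from a neighbourhood of $0$ in $H^p(\Sigma_X)$ onto a neighbourhood of $X$ in $T^p(\Sigma)$. This holds for all surfaces and all points. Since $\tau_X\circ\Phi_Y=\Phi_{\tau_X(Y)}$, the bijection $\tau_X$ is locally biholomorphic.
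\end{proof}

This proves Theorem \ref{th:main}(1).

\begin{remark}
For the bordered surfaces of \cite{RSS}, the charts $\Phi_X$ with $p=2$ are those obtained there. The two complex structures therefore agree.
\end{remark}

\section{The WP metric and its curvature}

\subsection{The metric in local coordinates}

We identify the tangent space to $\twp(\Sigma)$ at $X$ with $H^2(\Sigma_X)$ by means of $D\Phi_X(0)$. Tangent vectors thus have norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The Weil-Petersson metric is
\[ \langle u,v\rangle=\iint_{\Sigma_X}u\bar v\,dA_\rho. \]
It converges by the definition of $H^2$, and is invariant under change of base point. It therefore suffices to study the metric in the chart $\Phi_0$. We do this by differentiating the Bers embedding with a variable base surface, an idea used in finite dimensions by McMullen \cite{McM}.

Let $\mu,\nu\in\Omega(\HH)$ have norm less than $1/2$. Put $W=w^{\mu,\nu}$ and $w=w^{0,\nu}$, so that $g=W\circ w^{-1}$ is conformal on $w(\HH^*)$. Define
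\[ F(\mu,\nu)=P\Lambda\big[(\mathcal Sg\circ w)\,w_z^2\big]. \]
No group enters this definition, and $F(\mu,\nu)$ is $G$-invariant whenever $\mu$ and $\nu$ are.

By Lemmas \ref{le:pointwise}--\ref{le:bilip}, the expression in brackets is bounded by $Cy^{-2}$. Since $g'\circ w=W_z/w_z$, it is a rational expression in the $z$-derivatives of $W$ and $w$, with only $W_z$ and $w_z$ in the denominators. By the Ahlfors-Bers theorem and Lemma \ref{le:bilip} these derivatives are holomorphic in $(\mu,\bar\nu)$, and continuous under pointwise convergence of $\mu$ and $\nu$. By dominated convergence, $F$ is a bounded holomorphic function of $(\mu,\bar\nu)$, and each value $F(\mu,\nu)(z)$ has the same continuity property. Also $F(\mu,0)=\mu$.

Let $\mathcal G(\mu,\nu)$ be the derivative of $F$ with respect to $\mu$. The first order term in Lemma \ref{le:pointwise} and a change of variables give
\begin{equation}\label{eq:G}
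\mathcal G(\mu,\nu)u=P\left[\frac{12}\pi y^2W_z(\bar z)^2\iint_\HH\frac{u(\zeta)W_z(\zeta)^2}{(W(\zeta)-W(\bar z))^4}\,dA\right].
\end{equation}
By Lemma \ref{le:bilip}, the bracket is bounded by $C\,\mathcal K(|u|\circ W^{-1})(W(\bar z))$. For $\mu,\nu,u\in\Omega(\Sigma)$ and $q=2,\infty$, Lemma \ref{le:schur} then gives $\|\mathcal G(\mu,\nu)u\|_q\le C\|u\|_q$. So $\mathcal G$ is a bounded holomorphic function of $(\mu,\bar\nu)$ with values in the operators on $H^2(\Sigma)$, and $\mathcal G(\mu,0)=I$.

By Cauchy's estimates there is an absolute $\epsilon>0$ such that $\|(\mathcal G-I)u\|_q\le\frac12\|u\|_q$ when $\|\mu\|_\infty,\|\nu\|_\infty\le\epsilon$. There the derivatives of $\mathcal G$ are also bounded, with the directions measured in the supremum norm. We write $\partial_u$ and $\bar\partial_u$ for the derivatives in the direction $u$ with respect to the first and second arguments.

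\begin{theorem}\label{th:kahler}
In the chart $\Phi_0$, for $\|\mu\|_\infty\le\epsilon$, the Weil-Petersson metric is
\[ \langle u,v\rangle_\mu=\langle\mathcal G(\mu,\mu)u,v\rangle. \]
It is real analytic and K\"ahler. Its Levi-Civita connection exists and has the real analytic Christoffel map
\[ \Gamma_\mu(u,v)=\big(\mathcal G^{-1}\partial_u\mathcal G\big)(\mu,\mu)\,v,\qquad\Gamma_0=0. \]
Furthermore, for $q=2,\infty$ and $\|\mu\|_\infty\le\epsilon$,
\begin{gather}
C^{-1}\|u\|_q\le\|D\Phi_0(\mu)u\|_q\le C\|u\|_q,\label{eq:norms}\\
\|\Gamma_\mu(u,v)\|_q\le C\|u\|_\infty\|v\|_q,\qquad\|(D_\kappa\Gamma)_\mu(u,v)\|_q\le C\|\kappa\|_\infty\|u\|_\infty\|v\|_q.\label{eq:Gamma}
\end{gather}
\end{theorem}

\begin{proof}
Let $f=f^\mu$. By the composition formula for dilatations, $D\Phi_0(\mu)u=P\tilde u$, where
\[ \tilde u\circ f=\frac{u}{1-|\mu|^2}\frac{f_z}{\overline{f_z}}. \]
Put $f^*h=(h\circ f)\,\overline{f_z}^{\,2}\,y^2/(\im f)^2$. A change of variables gives $\langle f^*h,v\rangle=\langle h,\tilde v\rangle$. Since $f(\bar z)=\overline{f(z)}$, equation \eqref{eq:G} says that $\mathcal G(\mu,\mu)u=Pf^*P\tilde u$. Hence
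\[ \langle\mathcal G(\mu,\mu)u,v\rangle=\langle P\tilde u,\tilde v\rangle=\langle P\tilde u,P\tilde v\rangle. \]
Since $f$ is bi-Lipschitz, we also have $\|u\|_q\le2\|\mathcal Gu\|_q\le C\|P\tilde u\|_q\le C\|u\|_q$. This is \eqref{eq:norms}, and \eqref{eq:Gamma} follows from Cauchy's estimates.

The map $\Gamma_\mu$ is complex bilinear. It is symmetric, because $(\partial_u\mathcal G)v$ is a second derivative of $F$. The complex linear part of the derivative of $\langle v,v'\rangle_\mu$ in the direction $u$ is $\langle\Gamma_\mu(u,v),v'\rangle_\mu$. By Hermitian symmetry the antilinear part is $\langle v,\Gamma_\mu(u,v')\rangle_\mu$. Thus $\Gamma$ defines a torsion-free connection which preserves the metric and the complex structure. Koszul's formula shows that it is unique, so the connections defined in different charts agree. Finally, $\Gamma_0=0$ because $\mathcal G(\mu,0)=I$.
\end{proof}

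\subsection{The curvature tensor}

Let $\mathsf D=2(2-\Delta)^{-1}$, where $\Delta$ is the hyperbolic Laplacian. On $\HH$ this operator has a positive, symmetric, M\"obius invariant kernel of mass one. Acting on $G$-invariant functions, it induces the corresponding resolvent on $L^2(\Sigma)$, which is positive definite. Set $Q(u,v,\kappa)=(\partial_u\bar\partial_v\mathcal G)(0,0)\kappa$. By Theorem \ref{th:kahler}, the curvature tensor is
\begin{equation}\label{eq:R}
R(u,v)\kappa=Q(v,u,\kappa)-Q(u,v,\kappa).
\end{equation}
We now extend the formula of Tromba and Wolpert \cite{Tromba,W86} to all surfaces.

\begin{theorem}\label{th:curvature}
For all $u,v,\kappa\in\Omega(\HH)$,
\begin{equation}\label{eq:Q}
Q(u,v,\kappa)=P\big[\mathsf D(u\bar v)\,\kappa+\mathsf D(\kappa\bar v)\,u\big].
\end{equation}
The sectional curvatures of $\twp(\Sigma)$ are negative.
\end{theorem}

\begin{proof}
For $u,v,\kappa\in H^2(\HH)$, equation \eqref{eq:Q} is the formula of Takhtajan and Teo for the second variation of the metric on $\twp(\HH)$ \cite[Chapter 1, Section 7]{TT}. Every element of $\Omega(\HH)$ is a bounded pointwise limit of elements of $H^2(\HH)$: in the disk model, replace the quadratic differential $\phi(z)$ by $\phi(rz)$ and let $r\to1$. The right side of \eqref{eq:Q} passes to such limits by dominated convergence. So does the left side, whose value at $z$ is a Cauchy integral of $F(su+s'\kappa,tv)(z)$ in $(s,s',\bar t)$. This proves \eqref{eq:Q}.

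The rest is the argument of \cite{W86}. Let $u,v\in H^2(\Sigma)$ be linearly independent over $\mathbb R$. Write $u\bar v=f_1+if_2$ and $[f,h]=\iint_\Sigma(\mathsf Df)h\,dA_\rho$. Then
\[ \re\langle R(u,v)v,u\rangle=[f_1,f_1]-3[f_2,f_2]-[|u|^2,|v|^2]. \]
Since the kernel is positive and symmetric, the Cauchy-Schwarz inequality gives
\[ [f_1,f_1]\le[|uv|,|uv|]\le[|u|^2,|v|^2]. \]
If $f_2$ vanished identically, the antimeromorphic function $u/v$ would be real and hence constant. Therefore $[f_2,f_2]>0$.
\end{proof}

\subsection{Short closed geodesics}

Let $\alpha$ be a simple closed geodesic of length $\ell$. Identify $\HH$ with the strip $\{\zeta=x+iy:0<y<\pi\}$, with the metric $|d\zeta|/\sin y$, so that $\alpha$ acts by $\zeta\mapsto\zeta+\ell$. Let $\av$ denote the Euclidean mean over $[0,\ell]\times(0,\pi)$. For a bounded Beltrami differential $\mu$ on $\Sigma$ define
\[ a(\mu)=a_\alpha(\mu)=2\av(\mu). \]
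If $\mu\in\Omega(\Sigma)$, then it has an expansion
\[ \mu=\sin^2y\sum_{\omega\in(2\pi/\ell)\mathbb Z}c_\omega e^{i\omega\bar\zeta},\qquad c_0=a(\mu). \]
Integration along $y=\pi/2$ shows that $|a(\mu)|\le\|\mu\|_\infty$. We put $\mu^\perp=\mu-a(\mu)\sin^2y$ and $\eta=\min(y,\pi-y)$. We call $\alpha$ \emph{short} if $\ell\le1/2$.

The estimates in this subsection are forms, valid on every surface, of estimates of Wolpert \cite{W08} for surfaces of finite type. We include the proofs.

\begin{lemma}\label{le:collar}
Let $\mu\in\Omega(\Sigma)$. If $\alpha$ is short, then
\begin{equation}\label{eq:collar}
|\mu^\perp|\le C\|\mu\|_\infty e^{-\eta/\ell},\qquad\ell\,|a(\mu)|^2\le C\|\mu\|_2^2.
\end{equation}
Furthermore, with an empty supremum read as zero,
\begin{equation}\label{eq:sup}
\|\mu\|_\infty\le C\|\mu\|_2+\sup_{\alpha\ \mathrm{short}}|a_\alpha(\mu)|.
\end{equation}
\end{lemma}

\begin{proof}
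Let $m$ be the maximum of $|\mu|$ on the two lines $\eta=\ell$. Cauchy's estimates give $|c_\omega|e^{\omega y}\le Cm\ell^{-2}e^{-|\omega|(\eta-\ell)}$. Hence for $\eta\ge2\ell$,
\begin{equation}\label{eq:decay}
|\mu^\perp|\le Cm(\eta/\ell)^2e^{-2\pi\eta/\ell}\le Cme^{-\eta/\ell}.
\end{equation}
As $|\mu^\perp|\le2\|\mu\|_\infty$ everywhere, the first inequality follows. By the collar lemma \cite{Hubbard}, $\{\eta>\ell/2\}/\ell\mathbb Z$ embeds in $\Sigma$. Parseval's identity on this collar gives the second.

At points where the injectivity radius exceeds a fixed constant, the mean value inequality gives $|\mu|\le C\|\mu\|_2$. This applies on the lines $\eta=\ell$. It also applies on the line $y=2$ in a cusp with primitive parabolic $z\mapsto z+1$. If the constant is small enough, every remaining point lies in the region $\eta\ge2\ell$ of a short geodesic or in the region $y\ge2$ of a cusp. In the first case \eqref{eq:decay} gives $|\mu|\le|a(\mu)|+C\|\mu\|_2$. In the second, the boundedness of $\mu$ and the Schwarz lemma in the variable $e^{2\pi iz}$ give $|\mu|\le Cy^2e^{-2\pi y}\|\mu\|_2$.
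\end{proof}

We now regard $\ell$ as a function on $T(\Sigma)$, and $a$ as a complex linear one-form, computed at $X$ in the strip of $\Sigma_X$. We also need a twist function. Write the marking of $X$ as a self-map $f$ of the closed strip satisfying $f(\zeta+\ell(0))=f(\zeta)+\ell(X)$, and put
\[ \theta(X)=\frac{\re\,(f(i\pi)-f(0))}{\ell(X)}. \]
The functions $\ell$ and $\theta$ are real analytic. If $X$ is $r$-close to $0$, then
\begin{equation}\label{eq:qs}
e^{-2r}\le\ell(X)/\ell(0)\le e^{2r},\qquad\ell(X)|\theta(X)|\le C_r.
\end{equation}
The first statement is the distortion of the modulus $\pi/\ell$ of the annular cover. The second is quasisymmetry: in the half plane, $\ell\theta$ is $\log|f(-1)/f(1)|$ for a map fixing $0$ and $\infty$.

\begin{proposition}\label{pr:variation}
Let $\mu$ be a bounded Beltrami differential on $\Sigma_X$, and write $a(\mu)=c_1+ic_2$ with $c_1,c_2$ real. Let dots denote derivatives along $\tau_X[t\mu]$ at $t=0$. Then $\dot\ell=\ell c_1$, and consequently $a(P\mu)=a(\mu)$. If $\mu$ is harmonic, then
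\begin{gather}
|\dot\theta-\pi c_2/\ell|\le C\|\mu\|_\infty,\label{eq:twist}\\
\ddot\ell/\ell=\tfrac12c_1^2+\tfrac32c_2^2+E(\mu),\label{eq:hess}
\end{gather}
where $E$ is a nonnegative real quadratic form. If $\alpha$ is short on $\Sigma_X$, then $E(\mu)\le C\ell\|\mu\|_\infty^2$.
\end{proposition}

\begin{proof}
Extend $\mu$ to $\mathbb C$ by $\mu(\bar\zeta)=\overline{\mu(\zeta)}$ and $2\pi i$-periodicity. In the strip coordinate $f^{t\mu}$ becomes a map $f_t$ of $\mathbb C$ with dilatation $t\mu$. It commutes with conjugation and with $\zeta\mapsto\zeta+2\pi i$, and $f_t(\zeta+\ell)=f_t(\zeta)+\ell_t$. Over a period rectangle, $\partial_xf_t$ has mean $\ell_t/\ell$ and $\partial_yf_t$ has mean $i$. Averaging the Beltrami equation therefore gives
\[ \ell_t/\ell=1+2t\re\av(\mu\,\partial f_t). \]
Let $V=\dot f$ and $U=\partial V$, so that $\bar\partial V=\mu$. Then $\dot\ell=\ell c_1$ and $\ddot\ell/\ell=4\re\av(\mu U)$. Since $\mu$ and $P\mu$ represent the same tangent vector, as do $i\mu$ and $iP\mu$, we obtain $a(P\mu)=a(\mu)$.

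Now let $\mu$ be harmonic. Write $V=c_1x+h(y)+V^\perp$, where $V^\perp$ is doubly periodic and has mean zero on horizontal lines. On $(0,\pi)$ we have $c_1+ih'=2a(\mu)\sin^2y$, so that $h(\pi)-h(0)=\pi c_2$. Also $\bar\partial V^\perp=\mu^\perp$. Thus $V^\perp$ is the convolution of $\mu$, on the cylinder $\mathbb C/\ell\mathbb Z$, with
\[ \ell^{-1}\big(\cot(\pi\zeta/\ell)+i\operatorname{sgn}y\big). \]
By scaling, this kernel has $L^1$ norm $C\ell$. So $|V^\perp|\le C\ell\|\mu\|_\infty$. In the derivative of $\theta$, the term $c_1x$ cancels against the variation of $\ell$, and \eqref{eq:twist} follows.

The horizontal mean of $U=V_x-\mu$ is $c_1-a(\mu)\sin^2y$. Its contribution to $4\re\av(\mu U)$ is $\frac12c_1^2+\frac32c_2^2$. The remainder is $E(\mu)=4\re\av(\mu^\perp\partial V^\perp)$. Since $V^\perp$ is doubly periodic, $\partial V^\perp$ and $\bar\partial V^\perp$ have the same mean square. Hence $|E(\mu)|\le4\av|\mu^\perp|^2$, and the upper bound follows from \eqref{eq:collar}.

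It remains to show that $E\ge0$. We write $c_\omega$, $\omega\neq0$, for the Fourier coefficients of $\mu$ as above. The coefficient of $e^{i\omega x}$ in $U$ is determined by $\bar\partial U=\partial\mu$ and periodicity in $y$. On $(0,\pi)$ it equals
\[ \frac{c_\omega e^{\omega y}(\cos2y-\omega\sin2y)+\overline{c_{-\omega}}\,e^{-\omega y}}{2(1+\omega^2)}. \]
Indeed, this expression solves the equation. At $y=0$ and $y=\pi$ it is conjugate to the expression for $-\omega$, so its extension by reflection is continuous and periodic. With $I_\omega=\frac1\pi\int_0^\pi e^{2\omega y}\sin^2y\,dy$ we find
\[ E(\mu)=\sum_{\omega\ne0}\frac{2}{1+\omega^2}\Big(I_\omega|c_\omega|^2-\tfrac14\re(c_\omega c_{-\omega})\Big). \]
By the Cauchy-Schwarz inequality $I_\omega I_{-\omega}\ge1/4$. So the terms $\omega$ and $-\omega$ have a nonnegative sum.
\end{proof}

For $c\in\mathbb C$ put $\chi(c)=\frac12(\re c+3i\im c)$.

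\begin{corollary}\label{co:thin}
The function $\sqrt\ell$ is convex along Weil-Petersson geodesics. Where $\alpha$ is short, tangent vectors satisfy
\begin{gather}
\big|(\nabla_ua)(v)+\chi(a(u))\,a(v)\big|\le C\ell\|u\|_\infty\|v\|_\infty,\label{eq:nabla}\\
\big|a(Q(u,v,\kappa))-\tfrac34a(u)\overline{a(v)}a(\kappa)\big|\le\varepsilon(\ell)\|u\|_\infty\|v\|_\infty\|\kappa\|_\infty,\label{eq:thinQ}
\end{gather}
where $\varepsilon(\ell)$ is independent of the surface and tends to zero with $\ell$.
\end{corollary}

\begin{proof}
Since $\Gamma_0=0$, equation \eqref{eq:hess} computes the Hessian of $\ell$. It gives $2\ell\ddot\ell\ge\dot\ell^2$, which is the convexity of $\sqrt\ell$. It also gives
\[ \re(\nabla_\mu a)(\mu)=\operatorname{Hess}\log\ell\,(\mu,\mu)=-\tfrac12c_1^2+\tfrac32c_2^2+E(\mu). \]
Polarizing this yields the real part of \eqref{eq:nabla}. Replacing $v$ by $iv$ yields the imaginary part.

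For \eqref{eq:thinQ}, use \eqref{eq:Q} and $a\circ P=2\av$, and replace each of the three vectors by its component along $\sin^2y$. We have $(2-\Delta)\sin^2y=4\sin^4y$, so $\mathsf D\sin^4y=\frac12\sin^2y$. Since $\av\sin^4y=3/8$, this gives the main term. By \eqref{eq:collar} we may take
\[ \varepsilon(\ell)=C\av\big(e^{-\eta/\ell}+\mathsf De^{-\eta/\ell}\big). \]
The function being averaged depends only on $y$, and tends to zero boundedly as $\ell\to0$.
\end{proof}

We can now say when the model is a Hilbert space. The criterion is the one found by Niebur and Sheingorn \cite{NS} for the boundedness of integrable forms.

\begin{theorem}\label{th:lehner}
If $\Sigma$ satisfies Lehner's condition, then the norm of $H^2(\Sigma)$ is equivalent to $\|\cdot\|_2$. Otherwise $H^p(\Sigma)$ contains a subspace isomorphic to $\ell^\infty$, for every $1\le p<\infty$.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{eq:collar} and \eqref{eq:sup}. For the second, choose distinct short geodesics $\alpha_k$ whose lengths $\ell_k$ have a small sum. Their collars are disjoint. Let $\nu_k$ equal $1$, in the strip coordinate, on the part $\eta>1$ of the $k$th collar, and let it vanish elsewhere on $\Sigma$. Its support has area at most $C\ell_k$. So $t\mapsto\mu_t=P\sum t_k\nu_k$ is bounded from $\ell^\infty$ to $H^p(\Sigma)$. In the strip of $\alpha_k$, all other components of the lifted supports lie in $\{\eta\le\ell_k/2\}$. Hence
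\[ a_{\alpha_k}(\mu_t)=(2-4/\pi)\,t_k+O(\ell_k\|t\|_\infty), \]
and so $\|\mu_t\|_\infty\ge\frac12\|t\|_\infty$.
\end{proof}

This completes the proof of Theorem \ref{th:main}(2).

\section{WP geodesics}

\subsection{Two preparation theorems}

A geodesic is a solution of $\nabla_t\dot\gamma=0$ in $\twp(\Sigma)$. Its speed $\|\dot\gamma\|_2$ is constant. This does not control $\|\dot\gamma\|_\infty$, even for bordered surfaces, because curves may become short along $\gamma$.

We first record two consequences of \eqref{eq:norms} and \eqref{eq:Gamma}, obtained by working in the chart centred at $\gamma(t)$.
\begin{enumerate}
\item[(a)] By Picard's theorem, a geodesic whose initial velocity satisfies $\|v\|_2\le L$ and $\|v\|_\infty\le M$ exists for a time depending only on $L$ and $M$.
\item[(b)] If $\|\dot\gamma\|_\infty\le M$ on $[0,1]$, then parallel transport along $\gamma$ changes $\|\cdot\|_\infty$ by at most a factor $C(M)$. Indeed, $\gamma$ remains in the region $\|\mu\|_\infty\le\epsilon$ of each such chart for a time $\epsilon/(CM)$, and Gronwall's inequality applies there.
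\end{enumerate}

The following estimate is the heart of the proof of convexity.

\begin{theorem}\label{th:apriori}
For all $L,r>0$ there is an $M=M(L,r)$ with the following property. If $\Sigma$ is any hyperbolic surface and $\gamma:[0,1]\to\twp(\Sigma)$ is a geodesic with $\|\dot\gamma\|_2\le L$ and $d_T(\gamma(0),\gamma(1))\le r$, then $\|\dot\gamma(t)\|_\infty\le M$ for all $t$.
\end{theorem}

\begin{proof}
Suppose that there are such geodesics $\gamma_k$, on possibly different surfaces, with $M_k=\sup_t\|\dot\gamma_k(t)\|_\infty\to\infty$. Each $M_k$ is finite by \eqref{eq:norms}. By Lemma \ref{le:collar}, for large $k$ there are a time $t_k$ and a short geodesic $\alpha_k$, of length $\ell_k$ at $\gamma_k(t_k)$, such that
\[ |a_{\alpha_k}(\dot\gamma_k(t_k))|\ge M_k/2,\qquad\ell_kM_k^2\le CL^2. \]
Reversing $\gamma_k$ if necessary and changing the base point, we may assume that $t_k\le1/2$ and $\gamma_k(0)=0$. The parameter $s=M_k(t-t_k)$ ranges over an interval $[-b_k,b_k']$ with $b_k'\to\infty$. With $a$, $\ell$, $\theta$ referring to $\alpha_k$, put
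\[ c_k(s)=a(d\gamma_k/ds),\qquad\lambda_k(s)=\ell(\gamma_k)/\ell_k. \]
Then $|c_k|\le1$, $|c_k(0)|\ge1/2$, $\lambda_k(0)=1$ and $\lambda_k'=\lambda_k\re c_k$. In particular $e^{-|s|}\le\lambda_k\le e^{|s|}$. By \eqref{eq:nabla}, $c_k'=-\chi(c_k)c_k+O(\ell_ke^{|s|})$ as long as $\ell_ke^{|s|}\le1/2$.

Pass to a subsequence along which $b_k\to b\in[0,\infty]$ and $c_k(0)$ converges. Then $(\lambda_k,c_k)$ converges locally uniformly on $(-b,\infty)\cup\{0\}$ to a solution $(\lambda,c)$, with $c=\xi+i\upsilon$ and $|c|\le1$, of
\[ \lambda'=\lambda\xi,\qquad\xi'=-\tfrac12\xi^2+\tfrac32\upsilon^2,\qquad\upsilon'=-2\xi\upsilon. \]
This is the geodesic equation of the usual model metric for a pinching curve \cite{W08}. The quantities $\lambda|c|^2$ and $\lambda^2\upsilon$ are constant, and
\[ \lambda''=\tfrac12\lambda(\xi^2+3\upsilon^2)\ge\tfrac12|c(0)|^2\ge\tfrac18. \]

Choose $s_0>0$ with $\lambda(s_0)>4$. Since $\sqrt{\lambda_k}$ is convex, for large $k$ we have $\lambda_k(s)\ge(s/s_0)^2$ on $[s_0,b_k']$. In particular $\lambda_k(b_k')\to\infty$. By \eqref{eq:qs}, $\lambda_k(-b_k)\to\infty$ as well. This forces $b=\infty$, so the limit solution is defined on all of $\mathbb R$. The same convexity argument now applies for negative $s$. We obtain a constant $A$ such that, for large $k$,
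\begin{equation}\label{eq:dominate}
1/\lambda_k(s)\le A/(1+s^2)\quad\text{on }[-b_k,b_k'].
\end{equation}
Furthermore $\upsilon(0)\ne0$. Otherwise $\upsilon\equiv0$, and $\xi$ would be a nonzero bounded solution of $\xi'=-\xi^2/2$ on $\mathbb R$, which is impossible.

We now integrate \eqref{eq:twist} along $\gamma_k$. Since $\theta(0)=0$,
\[ \ell_k\,\theta(\gamma_k(1))=\pi\int_{-b_k}^{b_k'}\frac{\im c_k}{\lambda_k}\,ds+O(\ell_kM_k). \]
The error tends to zero, because $\ell_kM_k\le CL^2/M_k$. By \eqref{eq:dominate} and dominated convergence, the right side tends to
\[ \pi\int_{\mathbb R}\frac{\upsilon}{\lambda}\,ds=\pi\upsilon(0)\int_{\mathbb R}\lambda^{-3}\,ds\ne0. \]
But by \eqref{eq:qs} the left side has modulus at most $C_r/\lambda_k(b_k')$, which tends to zero. This is a contradiction.
\end{proof}

Negative curvature bounds Jacobi fields from below in $L^2$. We need such a bound in the norm of the model space.

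\begin{theorem}\label{th:jacobi}
Let $\gamma:[0,1]\to\twp(\Sigma)$ be a geodesic with $\|\dot\gamma\|_\infty\le M$, and let $J$ be a Jacobi field along $\gamma$ with $J(0)=0$. Then
\[ \|\nabla_tJ(0)\|_2\le\|J(1)\|_2,\qquad\|\nabla_tJ(0)\|_\infty\le C(M)\big(\|J(1)\|_2+\|J(1)\|_\infty\big). \]
\end{theorem}

\begin{proof}
By Theorem \ref{th:curvature} the function $\|J(t)\|_2$ is convex, which gives the first inequality.

If the second fails, there are $\gamma_k$ and $J_k$ with $\|\nabla_tJ_k(0)\|_\infty=1$ and $\|J_k(1)\|_2+\|J_k(1)\|_\infty\to0$. Then $\|\nabla_tJ_k(0)\|_2\to0$. By Lemma \ref{le:collar} there are curves $\alpha_k$, whose lengths at $\gamma_k(0)$ tend to zero, with $|a_{\alpha_k}(\nabla_tJ_k(0))|\ge1/2$. Since $|\dot\ell/\ell|\le M$, these lengths tend to zero uniformly on $[0,1]$.

By \eqref{eq:R} and \eqref{eq:Q}, $\|R(J,\dot\gamma)\dot\gamma\|_\infty\le CM^2\|J\|_\infty$. Hence (b) and Gronwall's inequality bound $\|J_k\|_\infty$ and $\|\nabla_tJ_k\|_\infty$ uniformly. By Corollary \ref{co:thin}, the functions $a(\dot\gamma_k)$, $a(J_k)$ and $a(\nabla_tJ_k)$ are uniformly bounded and uniformly Lipschitz. Along a subsequence they converge to functions $c$, $j$ and $m$. Passing to the limit in the Jacobi equation by \eqref{eq:nabla} and \eqref{eq:thinQ}, we find
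\[ \dot j=m-\chi(c)j,\qquad\dot m=\tfrac34(j\bar c-c\bar j)c-\chi(c)m, \]
with $j(0)=j(1)=0$ and $|m(0)|\ge1/2$. Put $\lambda(t)=\exp\int_0^t\re c$. Since $2\re\chi(c)=\re c$,
\[ \frac{d}{dt}\big(\lambda\re(m\bar j)\big)=\lambda\Big(|m|^2+\tfrac32\big(\im(j\bar c)\big)^2\Big). \]
Integrating over $[0,1]$ gives $m\equiv0$, a contradiction.
\end{proof}

\subsection{The exponential map and geodesic convexity}

For $X\in\twp(\Sigma)$, let $\mathcal U_X\subset H^2(\Sigma_X)$ be the set of initial velocities of geodesics defined on $[0,1]$. It is open and star-shaped, and $\exp_X:\mathcal U_X\to\twp(\Sigma)$ is real analytic. As usual, $D\exp_X(v)u=J(1)$, where $J$ is the Jacobi field with $J(0)=0$ and $\nabla_tJ(0)=u$.

\begin{theorem}\label{th:exp}
The map $\exp_X:\mathcal U_X\to\twp(\Sigma)$ is a real analytic diffeomorphism.
\end{theorem}

\begin{proof}
Let $v\in\mathcal U_X$. The operators $D(\beta\circ\exp_X)(tv)$, $0\le t\le1$, form a norm continuous family from $H^2(\Sigma_X)$ to $H^2(\Sigma)$. Each is bounded below by Theorem \ref{th:jacobi}, and the one at $t=0$ is invertible. Among operators which are bounded below, the invertible ones form an open and closed set. Hence $D\exp_X(v)$ is invertible, and $\exp_X$ is a local diffeomorphism.

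We claim that every $C^1$ path $Y:[0,1]\to\twp(\Sigma)$ lifts, starting from any preimage of $Y(0)$. It suffices to extend a lift $v(s)$, defined on $[0,s_0)$, to $s_0$. By Theorem \ref{th:jacobi} we have $\|v'(s)\|_2\le\|Y'(s)\|_2$, so $\|v(s)\|_2$ is bounded by some $L$. The distances $d_T(X,Y(s))$ are also bounded. By Theorem \ref{th:apriori}, the geodesics with initial velocities $v(s)$ all satisfy $\|\dot\gamma\|_\infty\le M$ for a single $M$. Theorem \ref{th:jacobi} now bounds $v'(s)$ in $H^2(\Sigma_X)$, so $v(s)$ has a limit $v_0$ in this space as $s\to s_0$.

By continuous dependence on initial conditions and \eqref{eq:norms}, the geodesic with initial velocity $v_0$ satisfies $\|\dot\gamma\|_2\le L$ and $\|\dot\gamma\|_\infty\le CM$ for as long as it exists in $[0,1]$. By (a) it exists on all of $[0,1]$. Thus $v_0\in\mathcal U_X$, and the claim is proved.

A local diffeomorphism with this lifting property is a covering map: lifting the radii of a coordinate ball shows that the ball is evenly covered. Now $\mathcal U_X$ is connected, and $\twp(\Sigma)$ is connected and simply connected by Theorems \ref{th:contractible} and \ref{th:manifold}. So $\exp_X$ is bijective.
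\end{proof}

Let $d$ be the Weil-Petersson distance, that is, the infimum of the lengths of piecewise $C^1$ paths.

\begin{theorem}\label{th:cat}
Any two points of $\twp(\Sigma)$ are joined by a unique geodesic. This geodesic minimizes length, and $(\twp(\Sigma),d)$ is a CAT(0) space.
\end{theorem}

\begin{proof}
Existence and uniqueness follow from Theorem \ref{th:exp}. Let $\log_X=\exp_X^{-1}$. By Theorem \ref{th:jacobi}, the derivative of $\log_X$ does not increase $L^2$ norms. Hence
\begin{equation}\label{eq:log}
d(Y,Z)\ge\|\log_XY-\log_XZ\|_2.
\end{equation}
Taking $Z=X$ shows that $d(X,Y)=\|\log_XY\|_2$. So $d$ is a metric and geodesics minimize length.

Let $X$ be the midpoint of the geodesic from $Y$ to $Y'$, so that $\log_XY'=-\log_XY$. For any $Z$, the parallelogram law and \eqref{eq:log} give
\[ d(Z,Y)^2+d(Z,Y')^2\ge2d(Z,X)^2+\tfrac12d(Y,Y')^2. \]
This inequality characterizes CAT(0) spaces among geodesic spaces \cite[II.1.9]{BH}.
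\end{proof}

This completes the proof of Theorem \ref{th:main}. Finally, we compare geodesics with straight lines in the Bers embedding.

\begin{corollary}
If $\gamma:[0,1]\to\twp(\Sigma)$ is the geodesic from $X$ to $Y$, then
\[ \|\beta(\gamma(t))-(1-t)\beta(X)-t\beta(Y)\|_1\le48\,t(1-t)\,d(X,Y)^2. \]
In particular, $T^p(\Sigma)$ is a convex subset of $\twp(\Sigma)$ for $1\le p\le2$.
\end{corollary}

\begin{proof}
Let $\mu=\dot\gamma(t)$. Since $\Gamma_0=0$, the second derivative of $\beta\circ\gamma$ at $t$ equals that of $s\mapsto\beta(\Phi_{\gamma(t)}(s\mu))$ at $0$. By \eqref{eq:chain}, the first inequality of Lemma \ref{le:pointwise}, and Lemma \ref{le:schur}, its $L^1$ norm is at most $96\|\mu\|_2^2=96\,d(X,Y)^2$. Integrating twice gives the estimate. The last statement follows from Theorem \ref{th:manifold}, since $H^1(\Sigma)\subset H^p(\Sigma)$.
\end{proof}

\begin{thebibliography}{99}

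\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Cui} G.~Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000).

\bibitem{DE} A.~Douady and C.~Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986).

\bibitem{EMS} C.~Earle, V.~Markovi\'c and D.~\v Sari\'c, Barycentric extension and the Bers embedding for asymptotic Teichm\"uller space, Contemp. Math. 311 (2002).

\bibitem{EN} C.~Earle and S.~Nag, Conformally natural reflections in Jordan curves with applications to Teichm\"uller spaces, in \emph{Holomorphic functions and moduli II}, Springer, 1988.

\bibitem{GE} K.-G.~Grosse-Erdmann, A weak criterion for vector-valued holomorphy, Math. Proc. Cambridge Philos. Soc. 136 (2004).

\bibitem{Guo} H.~Guo, Integrable Teichm\"uller spaces, Sci. China Ser. A 43 (2000).

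\bibitem{Hubbard} J.~Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem{Lehto} O.~Lehto, \emph{Univalent functions and Teichm\"uller spaces}, Springer, 1987.

\bibitem{Mat} K.~Matsuzaki, Injectivity of the quotient Bers embedding of Teichm\"uller spaces, arXiv:1709.00336.

\bibitem{McM} C.~McMullen, The moduli space of Riemann surfaces is K\"ahler hyperbolic, Ann. of Math. 151 (2000).

\bibitem{Nag} S.~Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, 1988.

\bibitem{NV} S.~Nag and A.~Verjovsky, $\mathrm{Diff}(S^1)$ and the Teichm\"uller spaces, Comm. Math. Phys. 130 (1990).

\bibitem{NS} D.~Niebur and M.~Sheingorn, Characterization of Fuchsian groups whose integrable forms are bounded, Ann. of Math. 106 (1977).

\bibitem{Palais} R.~Palais, Homotopy theory of infinite dimensional manifolds, Topology 5 (1966).

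\bibitem{RSS} D.~Radnell, E.~Schippers and W.~Staubach, A convergent Weil-Petersson metric on the Teichm\"uller space of bordered Riemann surfaces, arXiv:1403.0868.

\bibitem{SS} E.~Schippers and W.~Staubach, Weil-Petersson Teichm\"uller theory of surfaces of infinite conformal type, arXiv:2302.06408.

\bibitem{TT} L.~Takhtajan and L.-P.~Teo, Weil-Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no.~861.

\bibitem{Tromba} A.~Tromba, On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil-Petersson metric, Manuscripta Math. 56 (1986).

\bibitem{WM} H.~Wei and K.~Matsuzaki, The $p$-integrable Teichm\"uller space for $p\ge1$, Proc. Japan Acad. Ser. A 99 (2023), 37--42.

\bibitem{W86} S.~Wolpert, Chern forms and the Riemann tensor for the moduli space of curves, Invent. Math. 85 (1986).

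\bibitem{W87} S.~Wolpert, Geodesic length functions and the Nielsen problem, J. Differential Geom. 25 (1987).

\bibitem{W08} S.~Wolpert, Behavior of geodesic-length functions on Teichm\"uller space, J. Differential Geom. 79 (2008).

\bibitem{Y14} M.~Yanagishita, Introduction of a complex structure on the $p$-integrable Teichm\"uller space, Ann. Acad. Sci. Fenn. Math. 39 (2014), 947--971.

\bibitem{Y17} M.~Yanagishita, K\"ahlerity and negativity of Weil-Petersson metric on square integrable Teichm\"uller space, J. Geom. Anal. 27 (2017).

\end{thebibliography}

\end{document}
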